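\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[square,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:}\quad}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zin}{z^{\mathrm{in}}}

\title{\bf Thin Matchings by Narrow Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thin matching problem: given a point $x$ in the perfect matching polytope of
the complete graph, find a perfect matching that has at most $\alpha\,x(C)$ edges in every cut $C$.
The best previous bound on $\alpha$ was polylogarithmic in the number $n$ of vertices.
We show that a constant suffices, and we find such a matching in polynomial time.
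The same holds for $T$-joins and Steiner forests.
For the bipartite version, in which the matching must respect a given bipartition,
we obtain $\alpha=O(\log n/\log\log n)$.
Our main theorem says that any weighted graph can be reassembled into vertex-disjoint,
well-connected pieces, increasing no cut by more than a factor of 23 and keeping every
well-connected pair of vertices together.
The pieces are the level sets of chains of narrow cuts, as in the work of Gottschalk and Vygen
on the $s$-$t$-path TSP. The recent strong thin tree theorem then applies to each piece.

\medskip\noindent
{\bf keywords:} thin matching, thin tree, $T$-join, Steiner forest, narrow cut, splitting-off
\end{abstract}

\section{Introduction}

A basic task in rounding is to replace a fractional solution $x$ by an integral one that loads no
cut much more than $x$ does. Let $V$ be a set of $n$ vertices, let $E$ be the edge set of the
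complete graph on $V$, and let $x\in\Q_{\ge0}^E$. A set $F\subseteq E$ is \emph{$\alpha$-thin}
with respect to $x$ if
$$|F\cap\delta(U)|\ \le\ \alpha\cdot x(\delta(U))\qquad\text{for all }U\subseteq V.$$
In the \emph{thin matching problem}, $x$ is a convex combination of perfect matchings, and we ask
for an $\alpha$-thin perfect matching with $\alpha$ as small as possible.
In the \emph{general version}, any perfect matching in $(V,E)$ is allowed.
In the \emph{bipartite version}, we are also given a partition $V=V_+\cup V_-$, and both $x$ and the
matching may only use edges between $V_+$ and $V_-$.

A thin matching is cheap for many cost functions at once. Every $\ell_1$-metric is a nonnegative
combination of cuts, so an $\alpha$-thin matching costs at most $\alpha$ times as much as $x$
in every $\ell_1$-metric on $V$.

\subsection{Previous Work}

Thinness was first studied for spanning trees. Suppose that $x$ has value at least 1 on every cut.
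\cite{AsaGMOS17} found $O(\log n/\log\log n)$-thin spanning trees and used them for the asymmetric
TSP. \cite{AnaO15} showed that $\mathrm{poly}(\log\log n)$-thin trees exist.
Recently, \cite{Ope26a,Ope26b} obtained constant thinness, which settled the strong form of
Goddyn's conjecture.

The question for matchings is due to \cite{AnaCR23}. They met the bipartite version when studying
the distortion of matching mechanisms, and they conjectured that constant thinness is possible.
The closest work to ours is by \cite{HaqO26}, who considered both versions and obtained
polylogarithmic thinness by means of tree cut sparsifiers. We know of no better bound for either
version.

They also showed that the matching must be allowed to leave the support of $x$. For an example, take
vertices $u,v,p_1,\dots,p_k,q_1,\dots,q_k$, with value $\frac1k$ on the edges $\{u,p_i\}$ and
$\{q_i,v\}$ and value $1-\frac1k$ on $\{p_i,q_i\}$. Every perfect matching in the support has two
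edges in one of the cuts $\delta(\{p_i,q_i\})$, whose value is $\frac2k$.
Accordingly, all our solutions may use arbitrary edges of the complete graph.

\subsection{Notation and Preliminaries}

For $U\subseteq V$, the sets $E[U]$ and $\delta(U)$ consist of the edges with two endpoints and with
exactly one endpoint in $U$, respectively. The incidence vector of $F\subseteq E$ is $\chi^F$.
For $z\in\Q_{\ge0}^E$ we abbreviate $\sum_{e\in F}z_e$ by $z(F)$, and for disjoint sets
$S,S'\subseteq V$ we write $z(S,S')$ for the total value of the edges between them. We will often use
\begin{equation}\label{eq:identity}
z(\delta(S))+z(\delta(S'))\ =\ z(\delta(S\cup S'))+2z(S,S').
\end{equation}
We write $y\preceq z$ if $y(\delta(U))\le z(\delta(U))$ for all $U\subseteq V$.
So $F$ is $\alpha$-thin if and only if $\chi^F\preceq\alpha x$.

Let $\lambda_z(u,v)$ be the minimum value $z(\delta(U))$ of a cut that separates $u$ from $v$.
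Call $u$ and $v$ equivalent if $u=v$ or $\lambda_x(u,v)\ge1$. This is an equivalence relation, and
we refer to its classes as the \emph{classes} of $x$.

Let $b\in\Z^V$ and $b(U):=\sum_{v\in U}b_v$. We say that $z$ \emph{routes} $b$ if
$|b(U)|\le z(\delta(U))$ for all $U\subseteq V$. By the max-flow-min-cut theorem, this holds if and
only if there is a flow within the capacities $z$ that has net outflow $b_v$ at every vertex $v$.
If $z$ is integral, the flow can be chosen integral.

We need the following splitting-off theorem.

\begin{theorem}[\cite{Lov76}, \cite{Mad78}]\label{thm:split}
Let $s$ be a vertex of a multigraph in which all degrees are even. The edges incident to $s$ can be
partitioned into pairs such that replacing each pair $\{s,u\},\{s,v\}$ by an edge $\{u,v\}$
(and deleting loops) preserves the local edge-connectivity between any two vertices other than $s$.
\end{theorem}

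Such a pairing can be computed in polynomial time, even if the edge multiplicities are encoded in
binary (\cite{Fra92}).

\subsection{Thin Trees and Parity Correction}\label{sec:trees}

We use the strong thin tree theorem as a black box.

\begin{theorem}[\cite{Ope26a,Ope26b}]\label{thm:tree}
There is a constant $\kappa\ge1$ such that every $k$-edge-connected multigraph $G$ has a spanning
tree that contains at most a $\frac{\kappa}{k}$ fraction of the edges of each cut of $G$.
Such a tree can be found by a deterministic polynomial-time algorithm, even if the edge
multiplicities are encoded in binary.
\end{theorem}

Clearing denominators shows that if $y\in\Q_{\ge0}^E$ has value at least 1 on every cut, then there
is a spanning tree $S$ with $\chi^S\preceq\kappa y$.

If $x$ itself is that well connected, the general version is easy. For even $|T|$, every spanning tree
contains a \emph{$T$-join}, i.e., an edge set whose odd-degree vertices are exactly those in $T$.
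We take $T=V$ and shortcut the join to a perfect matching.

The difficulty is that $x$ may have cuts of tiny value, and a thin matching must not cross those at
all. It is tempting to treat each class of $x$ separately, but this fails. Consider a ladder with
$m\ge3$ rungs. Put value $\frac12(1-\frac1m)$ on the edges of the two rails, $\frac1m$ on the inner
rungs, and $\frac12(1+\frac1m)$ on the two outer rungs. This is a convex combination of perfect
matchings, and its classes are the $m$ rungs. The cut between the two rails has value less than 2,
but it contains all $m$ rungs. Here the connectivity of each class is provided by edges that all the
other classes rely on as well.

\subsection{Narrow Cuts and Level Sets}

A comparable situation occurs in the $s$-$t$-path TSP. \cite{AnKS15} showed that the \emph{narrow}
cuts of an LP solution, those of value less than 2, form a chain. \cite{Gao13} constructed a spanning
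tree with only one edge in each narrow cut. \cite{GotV18} reassembled the entire LP solution so that a
prescribed share of it consists of such trees. Their argument rests on the \emph{level sets} between
two narrow cuts. A level set has a small boundary, and so counting degrees shows that a share of the
solution can be made connected on it. This share can be handled separately from the edges that cross
the narrow cuts. \cite{SebZ19} later deleted those edges and worked with the remaining forests.

We use this principle, though not the edge exchanges by which Gottschalk and Vygen implement it.
Let $A$ be a minimal set with a small boundary. Connections between vertices outside $A$ may run
through $A$, and this through traffic plays the role of the $s$-$t$-path. The cuts inside $A$ that
have little more capacity than the traffic needs turn out to form a chain. We leave the edges of
these cuts entirely to the traffic. Inside the level sets we take a fifth of the capacity for
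ourselves, and this share connects each level set.

\subsection{Our Contribution}

The core of this paper is the following structure theorem. It does not depend on
Theorem~\ref{thm:tree}.

\begin{theorem}\label{thm:structure}
Given $x\in\Q_{\ge0}^E$, we can compute in polynomial time a partition $\Pscr$ of $V$ and a vector
$y\in\Q_{\ge0}^E$ that is zero on all edges between different parts, such that
\begin{enumerate}
\item[\rm(i)] $y\preceq 23x$,
\item[\rm(ii)] $y(\delta(U))\ge1$ whenever $\emptyset\ne U\subsetneq P\in\Pscr$, and
\item[\rm(iii)] every class of $x$ is contained in a part of $\Pscr$.
\end{enumerate}
If we are also given $b\in\Z^V$ such that $x$ routes $b$, we can replace {\rm(iii)} by
\begin{enumerate}
\item[\rm(iii$'$)] $y$ routes $b$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:tree}, it solves the general version of the thin matching problem.

\begin{theorem}\label{thm:matching}
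For every $x$ in the perfect matching polytope of $(V,E)$ there is a $23\kappa$-thin perfect
matching in $(V,E)$. It can be found by a deterministic polynomial-time algorithm.
\end{theorem}

We will in fact construct a single $23\kappa$-thin forest that connects every class of $x$. This
forest also yields thin $T$-joins and thin Steiner forests.

For the bipartite version we do not reach a constant, so the conjecture of \cite{AnaCR23} in its
original form is not settled here. We do obtain a sublogarithmic bound.

\begin{theorem}\label{thm:bipartite}
Let $x$ be a convex combination of perfect matchings between $V_+$ and $V_-$. Then there is an
$O(\log n/\log\log n)$-thin perfect matching between $V_+$ and $V_-$. A randomized polynomial-time
algorithm finds one with probability $1-O(n^{-2})$.
\end{theorem}

Section~\ref{sec:structure} contains the proof of Theorem~\ref{thm:structure}.
We derive the thin forest and Theorem~\ref{thm:matching} in Section~\ref{sec:thinness},
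and Theorem~\ref{thm:bipartite} in Section~\ref{sec:bipartite}.

\section{Proof of the Structure Theorem}\label{sec:structure}

We maintain a set $W\subseteq V$ of remaining vertices and a vector $z\in\Q_{\ge0}^E$ that is zero
outside $E[W]$. Initially $W=V$ and $z=9x$; the factor 9 makes the thresholds below integers.
Each iteration removes a set $A$ from $W$, divides $A$ into parts of $\Pscr$, and replaces the edges
leaving $A$ by edges within $W\setminus A$.

Consider one iteration. Let $A$ be an inclusion-wise minimal nonempty subset of $W$ with
$z(\delta(A))<8$. Such a set exists because $z(\delta(W))=0$. Write $\beta:=z(\delta(A))$, and for
$S\subseteq A$ let
$$g(S):=z(S,A\setminus S)\qquad\text{and}\qquad h(S):=z(S,W\setminus A).$$
Then $h$ is additive and $h(A)=\beta<8$. The minimality of $A$ gives
\begin{equation}\label{eq:minimal}
z(\delta(S))\ =\ g(S)+h(S)\ \ge\ 8\qquad\text{for all }\emptyset\ne S\subsetneq A.
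\end{equation}
Applying \eqref{eq:identity} to $S$ and $A\setminus S$, we get $2g(S)\ge16-\beta$, and hence
\begin{equation}\label{eq:inner}
g(S)\ >\ 4\ >\ \tfrac{\beta}{2}\qquad\text{for all }\emptyset\ne S\subsetneq A.
\end{equation}
We call a set $\emptyset\ne S\subsetneq A$ \emph{narrow} if $g(S)<5$. In this case $A\setminus S$ is
narrow too, and we call $\{S,A\setminus S\}$ a \emph{narrow cut}. By \eqref{eq:minimal}, applied to
$S$ and to $A\setminus S$,
\begin{equation}\label{eq:h}
3\ <\ h(S)\ <\ 5\qquad\text{for every narrow set }S.
\end{equation}

We begin with two lemmas on the narrow cuts.

\begin{lemma}\label{lem:chain}
There are sets
$\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_\ell\subsetneq S_{\ell+1}=A$
with $\ell\ge0$ such that the narrow cuts are exactly $\{S_i,A\setminus S_i\}$ for $i=1,\dots,\ell$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be narrow. We first show that one of the four sets $S\cap S'$, $S\setminus S'$,
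$S'\setminus S$, and $A\setminus(S\cup S')$ is empty. Otherwise, \eqref{eq:minimal} shows that their
four cut values sum to at least 32. However, every edge between two of these sets contributes to
$g(S)$ or to $g(S')$. So the sum is at most $2g(S)+2g(S')+\beta<28$, a contradiction.

Moreover, there are no three pairwise disjoint narrow sets, since \eqref{eq:h} would then give
$\beta>9$.

If there is no narrow set, take $\ell=0$. Otherwise let $S_1$ be a minimal narrow set and $a\in S_1$.
Represent each narrow cut by its side $S$ that contains $a$. We claim that $S_1\subseteq S$.
If not, then $S_1\cap S$ and $S_1\setminus S$ are both nonempty, so $S\subseteq S_1$ or
$A\setminus S\subseteq S_1$. In either case a narrow set is properly contained in $S_1$,
a contradiction.

Finally, suppose that two representatives $S$ and $S'$ are not nested. As both contain $a$, we must
have $S\cup S'=A$. Then $S_1$, $A\setminus S$, and $A\setminus S'$ are three pairwise disjoint narrow
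sets, which is impossible.
\end{proof}

We call $M_i:=S_{i+1}\setminus S_i$ ($i=0,\dots,\ell$) the \emph{level sets} of $A$.
They will become parts of $\Pscr$.

\begin{lemma}\label{lem:level}
Every level set $M$ satisfies $z(\delta(M))<12$, and $z(U,M\setminus U)>2$ for all
$\emptyset\ne U\subsetneq M$.
\end{lemma}

\begin{proof}
If $\ell=0$, then $z(\delta(M))=\beta<8$. If $\ell\ge1$ and $M$ is the first or the last level set,
then $M$ is narrow, and $z(\delta(M))=g(M)+h(M)<10$ by \eqref{eq:h}.
Otherwise $M=S_{i+1}\setminus S_i$ for two narrow sets $S_i$ and $S_{i+1}$. Then \eqref{eq:h} yields
$$h(M)\ =\ \beta-h(S_i)-h(A\setminus S_{i+1})\ <\ 2,$$
and therefore $z(\delta(M))\le g(S_i)+g(S_{i+1})+h(M)<12$.

Now let $\emptyset\ne U\subsetneq M$. Both $U$ and $M\setminus U$ are nonempty proper subsets of $A$.
By \eqref{eq:identity} and \eqref{eq:minimal},
$$2z(U,M\setminus U)\ =\ z(\delta(U))+z(\delta(M\setminus U))-z(\delta(M))\ >\ 16-12.$$
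\end{proof}

Next we describe how $A$ is removed. Every edge in $\delta(A)$ has an \emph{inner} endpoint in $A$ and
an \emph{outer} endpoint. A \emph{linking} assigns a number $p_{ef}\ge0$ to every unordered pair of
distinct edges $e,f\in\delta(A)$, such that $\sum_f p_{ef}\le z_e$ for all $e\in\delta(A)$.
In particular, these numbers sum to at most $\frac\beta2$.

A linking defines a vector $z'$ that is zero outside $E[W\setminus A]$. We start with the restriction
of $z$ to $E[W\setminus A]$. Then, for each pair $\{e,f\}$ whose outer endpoints differ, we add
$p_{ef}$ to the edge that joins these two endpoints.

Let $\zin$ be the restriction of $z$ to $E[M_0]\cup\dots\cup E[M_\ell]$. The following lemma is the
main step. It says that, whichever linking we use, a fifth of the capacity inside the level sets is
left over.

\begin{lemma}\label{lem:main}
For every linking we have $z'+\frac15\zin\preceq z$.
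\end{lemma}

\begin{proof}
Let $U\subseteq V$ and $S:=U\cap A$. Put $\sigma:=1$ if $\emptyset\ne S\subsetneq A$, and $\sigma:=0$
otherwise. Suppose that $U$ separates the outer endpoints of $e,f\in\delta(A)$. Then $e\in\delta(U)$,
or $f\in\delta(U)$, or $U$ separates the inner endpoints of $e$ and $f$. The third alternative
requires $\sigma=1$. Summing over all pairs gives
$$z'(\delta(U))\ \le\ z\bigl(\delta(U)\cap E[W\setminus A]\bigr)
 +z\bigl(\delta(U)\cap\delta(A)\bigr)+\sigma\tfrac\beta2
 \ =\ z(\delta(U))-g(S)+\sigma\tfrac\beta2 .$$
So it remains to show that $\sigma\frac\beta2+\frac15\zin(\delta(U))\le g(S)$.

\medskip\noindent
{\bf Case 1:} $\sigma=0$. Then both sides are zero.

\medskip\noindent
{\bf Case 2:} $S$ is narrow. By Lemma~\ref{lem:chain}, $S$ is a union of level sets, so
$\zin(\delta(U))=0$. Moreover, $\frac\beta2<g(S)$ by \eqref{eq:inner}.

\medskip\noindent
{\bf Case 3:} $\sigma=1$ and $S$ is not narrow. Then $g(S)\ge5$, so $\frac\beta2<4\le\frac45g(S)$.
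Since $\zin(\delta(U))\le g(S)$, the inequality follows.
\end{proof}

We still have to choose the linking. For both choices we use that
\begin{equation}\label{eq:small}
\text{every narrow cut has a side $S$ with }z(\delta(S))<9.
\end{equation}
Indeed, one of the two sides has $h(S)\le\frac\beta2<4$, and $g(S)<5$.

To keep the numbers small, fix a positive integer $N$ such that all entries of $Nx$ are even integers.
The next lemma will give (iii), and the one after it will give (iii$'$).

\begin{lemma}\label{lem:pairs}
Suppose that $Nz$ is integral and has even degree at every vertex. Let $u,v\in W$ be distinct with
$\lambda_z(u,v)\ge9$. Then $u$ and $v$ either belong to the same level set or both lie outside $A$.
Moreover, we can find a linking in polynomial time such that $Nz'$ is integral, has even degree at
every vertex, and $\lambda_{z'}(u',v')\ge\lambda_z(u',v')$ for all distinct $u',v'\in W\setminus A$.
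\end{lemma}

\begin{proof}
As $\beta<9$, the set $A$ contains both of $u$ and $v$ or neither. If it contains both, then no narrow
cut separates them, by \eqref{eq:small}. So they lie in the same level set.

For the linking, take the multigraph on $W$ with $Nz_e$ copies of each edge $e$, and contract $A$ to a
vertex $s$. All degrees remain even, and no local edge-connectivity between vertices of
$W\setminus A$ decreases. Apply Theorem~\ref{thm:split} at $s$. For distinct $e,f\in\delta(A)$, let
$Np_{ef}$ be the number of copies of $e$ that are paired with copies of $f$. The resulting multigraph
is $Nz'$, and it has the required properties.
\end{proof}

\begin{lemma}\label{lem:flow}
Suppose that $Nz$ is integral, and let $b\in\Z^V$ satisfy $9|b(U)|\le z(\delta(U))$ for all
$U\subseteq W$. Then every level set $M$ satisfies
\begin{equation}\label{eq:route}
|b(U)|\ \le\ \tfrac12z(U,M\setminus U)\qquad\text{for all }U\subseteq M.
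\end{equation}
Moreover, we can find a linking in polynomial time such that $Nz'$ is integral and
$9|b(U)|\le z'(\delta(U))$ for all $U\subseteq W\setminus A$.
\end{lemma}

\begin{proof}
Since $b$ is integral, $b(U)=0$ for every $U\subseteq W$ with $z(\delta(U))<9$. Hence $b(A)=0$, and by
\eqref{eq:small} also $b(S_i)=0$ for all $i$. Thus $b(M)=0$ for every level set $M$. This proves
\eqref{eq:route} for $U\in\{\emptyset,M\}$.

For $\emptyset\ne U\subsetneq M$ let $c:=z(U,M\setminus U)$. We have $b(M\setminus U)=-b(U)$, so
\eqref{eq:identity} and Lemma~\ref{lem:level} give
$$18|b(U)|\ \le\ z(\delta(U))+z(\delta(M\setminus U))\ =\ 2c+z(\delta(M))\ <\ 2c+12\ <\ 8c.$$
This implies \eqref{eq:route}.

For the linking, compute a flow within the capacities $z$ that has net outflow $9b_v$ at each
$v\in W$. We may assume that it uses each edge in only one direction and that its values are multiples
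of $\frac1N$. As $b(A)=0$, the amount entering $A$ equals the amount leaving $A$. Match the former to
the latter greedily, and let $p_{ef}$ be the amount that is matched between $e$ and $f$. This is a
linking whose values are multiples of $\frac1N$.

Now send each matched amount directly from the outer endpoint of the entering edge to the outer
endpoint of the leaving edge. We obtain a flow within the capacities $z'$ that has net outflow $9b_v$
at each $v\in W\setminus A$. The cut condition for $z'$ follows.
\end{proof}

Theorem~\ref{thm:structure} now follows by induction. Start with $W=V$, $z=9x$, $y=0$, and
$\Pscr=\emptyset$. While $W\ne\emptyset$, perform the following steps.
\begin{enumerate}
\item Choose $A$ as above.
\item Add the level sets of $A$ to $\Pscr$, and add $\frac12\zin$ to $y$.
\item Compute a linking by Lemma~\ref{lem:pairs} if we want (iii), or by Lemma~\ref{lem:flow} if we
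want (iii$'$).
\item Replace $W$ by $W\setminus A$ and $z$ by $z'$.
\end{enumerate}
The hypothesis of the lemma used in step 3 holds initially, and the lemma maintains it.

At the end, $\Pscr$ is a partition of $V$, and $y$ is zero between its parts. Summing the inequality of
Lemma~\ref{lem:main} over all iterations yields $\frac25y\preceq9x$, which implies (i).
Property (ii) follows from Lemma~\ref{lem:level}.

If we use Lemma~\ref{lem:pairs}, then two vertices in the same class of $x$ satisfy
$\lambda_z(u,v)\ge9$ as long as both are in $W$. So they leave $W$ together, in the same level set.
This is (iii). If we use Lemma~\ref{lem:flow}, then \eqref{eq:route} shows for all $U\subseteq V$ that
$$|b(U)|\ \le\ \sum_{P\in\Pscr}|b(U\cap P)|\ \le\ \sum_{P\in\Pscr}y(U\cap P,P\setminus U)
\ =\ y(\delta(U)).$$
This is (iii$'$).

It remains to bound the running time. There are at most $n$ iterations. The vector $Nz$ stays integral
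and $z(E)$ never increases, so all numbers have polynomial size. To find $A$, begin with $A=W$. For all
distinct $u,v\in A$, compute a minimum cut that separates $u$ from $\{v\}\cup(W\setminus A)$. If one of
these cuts has value less than 8, replace $A$ by its side containing $u$ and repeat. Finally, two
vertices of $A$ lie in the same level set if and only if every cut of $A$ separating them has $g$-value
at least 5. This is again a minimum cut computation. The proof of Theorem~\ref{thm:structure} is
complete.

\section{Analysis of the Thinness}\label{sec:thinness}

We now round the vector $y$ part by part.

\begin{lemma}\label{lem:forest}
Let $\Pscr$ and $y$ be as in Theorem~\ref{thm:structure}, in either of its two forms. We can find in
polynomial time a forest $F\subseteq E$ with $\chi^F\preceq\kappa y$ such that the connected components
of $(V,F)$ are the parts of $\Pscr$.
\end{lemma}

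\begin{proof}
By (ii), Theorem~\ref{thm:tree} applies to the restriction of $y$ to $E[P]$ for each $P\in\Pscr$ with
$|P|\ge2$. Let $F$ be the union of the resulting trees. For every $U\subseteq V$ we have
$$|F\cap\delta(U)|\ \le\ \sum_{P\in\Pscr}\kappa\,y(U\cap P,P\setminus U)\ =\ \kappa\,y(\delta(U)).$$
\end{proof}

This forest solves all constrained forest problems in the sense of \cite{GoeW95} simultaneously.
A function $f:2^V\to\{0,1\}$ is \emph{proper} if $f(\emptyset)=0$, $f(U)=f(V\setminus U)$ for all $U$,
and $f(U\cup U')\le\max\{f(U),f(U')\}$ for all disjoint $U$ and $U'$. Steiner forests and $T$-joins are
the standard examples.

\begin{theorem}\label{thm:forest}
Given $x\in\Q_{\ge0}^E$, we can find in polynomial time a $23\kappa$-thin forest $F\subseteq E$ that
connects all $u,v\in V$ with $\lambda_x(u,v)\ge1$. If $f$ is any proper function with
$x(\delta(U))\ge f(U)$ for all $U\subseteq V$, then $|F\cap\delta(U)|\ge f(U)$ for all $U\subseteq V$.
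\end{theorem}

\begin{proof}
The first statement follows from (i), (iii), and Lemma~\ref{lem:forest}.

For the second, consider a cut tree of $x$ in the sense of \cite{GomH61}. Call a tree edge
\emph{light} if the cut that it induces has value less than 1. Then $f$ is zero on both sides of every
light edge. The classes of $x$ are the components that remain when we delete the light edges from the
tree. So the complement of a class $Q$ is a disjoint union of sides of light edges, and hence
$f(Q)=f(V\setminus Q)=0$. It follows that $f$ is zero on every union of classes.

Now let $F\cap\delta(U)=\emptyset$. Then $U$ is a union of components of $(V,F)$, hence a union of
classes, and so $f(U)=0$.
\end{proof}

Parity correction inside $F$ gives the matching.

\begin{theorem}\label{thm:join}
Let $T\subseteq V$ and $x\in\Q_{\ge0}^E$ with $x(\delta(U))\ge1$ whenever $|U\cap T|$ is odd. Then we
can find a $23\kappa$-thin perfect matching on $T$ in polynomial time.
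\end{theorem}

\begin{proof}
Taking $U=V$ shows that $|T|$ is even. Therefore $f(U):=|U\cap T|\bmod2$ is proper. Let $F$ be the
forest of Theorem~\ref{thm:forest}. Each of its components contains an even number of vertices of $T$,
so $F$ contains a $T$-join $J$.

As $J$ has no circuit, it decomposes into $|T|/2$ edge-disjoint paths, and each vertex of $T$ is an
endpoint of exactly one of them. Let $M$ consist of the edges that join the two endpoints of each path.
If an edge of $M$ belongs to $\delta(U)$, then its path contains an edge of $\delta(U)$. Hence
$\chi^M\preceq\chi^J\preceq\chi^F\preceq23\kappa x$.
\end{proof}

Every perfect matching has an edge in $\delta(U)$ when $|U|$ is odd. So every point in the perfect
matching polytope satisfies the hypothesis of Theorem~\ref{thm:join} with $T=V$. This proves
Theorem~\ref{thm:matching}.

Theorem~\ref{thm:tree} was used only in Lemma~\ref{lem:forest}. Any other bound for thin trees can be
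substituted there, and it carries over to matchings with the same loss of a factor of 23.

\section{The Bipartite Case}\label{sec:bipartite}

In this section we prove Theorem~\ref{thm:bipartite}. Let $b_v:=1$ for $v\in V_+$ and $b_v:=-1$ for
$v\in V_-$. Directing all edges from $V_+$ to $V_-$ shows that $x$ routes $b$. Compute $\Pscr$ and $y$
with (i), (ii), and (iii$'$), and let $F$ be the forest of Lemma~\ref{lem:forest}.

It suffices to find an integral vector $w\ge0$ that routes $b$ and satisfies $w\preceq\alpha x$. Indeed,
an integral flow within the capacities $w$ then contains $n/2$ paths that pair up $V_+$ with $V_-$.
The edges joining the endpoints of these paths form a perfect matching $M$ with $\chi^M\preceq w$.

Every part $P$ has $b(P)=0$ by (iii$'$), so $n\chi^F$ routes $b$. This settles the case of bounded $n$.
For large $n$ we add a random sample of $y$ to a smaller multiple of $F$. We follow the sampling
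arguments of \cite{Kar99} and \cite{AsaGMOS17}, and we count cuts by the tree edges that they contain,
as in \cite{Kar00}. Set
$$K:=\bigl\lceil\sqrt{\ln n}\,\bigr\rceil\qquad\text{and}\qquad R:=\frac{9\kappa\ln n}{\ln\ln n}.$$
We assume that $n$ is so large that $K\ge2$ and $R\ge\mathrm{e}K(\ln n)^{1/3}$.

Independently for each edge $e$, round $Ky_e$ up or down to a random integer $Z_e$ with expectation
$Ky_e$. Define $w:=Z+24K\chi^F$.

\begin{lemma}\label{lem:sample}
With probability at least $1-4n^{-2}$ we have $y\preceq w\preceq(R+24\kappa K)y$.
\end{lemma}

\begin{proof}
For $U\subseteq V$ let $D(U):=\delta(U)\cap\bigcup_{P\in\Pscr}E[P]$. The vectors $y$, $Z$, and $\chi^F$
are zero on $\delta(U)\setminus D(U)$, so we only need to compare them on the sets $D(U)$.
Since $F$ contains a spanning tree of each part, $D(U)$ is determined by $F\cap\delta(U)$.
Thus, for each $j\ge1$, at most $n^j$ of these sets contain exactly $j$ edges of $F$.
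If $F\cap\delta(U)$ is empty, then so is $D(U)$.

Fix such a set $D$ with $|F\cap D|=j\ge1$. Lemma~\ref{lem:forest} gives $y(D)\ge j/\kappa$.
The variable $Z(D)$ is a sum of independent $\{0,1\}$-valued variables, some of them constant, with
mean $\mu:=Ky(D)$. We use the Chernoff bounds
$$\Pr[Z(D)\le\tfrac\mu2]\le\mathrm{e}^{-\mu/8}\qquad\text{and}\qquad
\Pr[Z(D)\ge s]\le(\mathrm{e}\mu/s)^s\quad\text{for }s\ge\mu.$$

For the upper bound on $w$, we have
$$\Pr[Z(D)\ge Ry(D)]\ \le\ (\mathrm{e}K/R)^{Ry(D)}\ \le\ (\ln n)^{-Rj/(3\kappa)}\ =\ n^{-3j}.$$
Outside this event, $w(D)\le Ry(D)+24Kj\le(R+24\kappa K)y(D)$.

For the lower bound we distinguish two cases.

\medskip\noindent
{\bf Case 1:} $y(D)\le24Kj$. Then $w(D)\ge24Kj\ge y(D)$ holds in any event.

\medskip\noindent
{\bf Case 2:} $y(D)>24Kj$. Then $\mu>24K^2j\ge24j\ln n$. So, except with probability at most $n^{-3j}$,
we have $w(D)\ge Z(D)>\frac\mu2\ge y(D)$.

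\medskip
By the union bound, the probability that some inequality fails is at most
$\sum_{j\ge1}n^j\cdot2n^{-3j}\le4n^{-2}$.
\end{proof}

In the event of Lemma~\ref{lem:sample}, the vector $w$ routes $b$ because $y$ does. Moreover,
$w\preceq23(R+24\kappa K)x$ by (i), and $R+24\kappa K=O(\log n/\log\log n)$. All steps take polynomial
time. This completes the proof of Theorem~\ref{thm:bipartite}.

\section{Conclusion}

The factor 23 can probably be reduced by tuning the thresholds, or by taking a share of the level sets
that depends on the value of $z(\delta(A))$. The order of our bound for the general version is of
course optimal, since a thinness below 1 is impossible even for integral $x$.

The bipartite version with constant thinness is not resolved by this paper. There, connecting each part
is not enough, because a cut may have to carry many matching edges. Theorem~\ref{thm:structure} does
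show that cuts of small value are not the obstacle. Up to a factor of 23, it suffices to consider a
vector $y$ that has value at least 1 on every cut and routes $b$, and to find an integral vector
$w\preceq O(1)\cdot y$ that also routes $b$.

\end{document}
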